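\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dxi}{\,{\rm d}\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bv}{\operatorname{bv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
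\numberwithin{equation}{section}

\begin{document}

\title[Harmonic representation of quasianalytic functionals]{Harmonic representation of quasianalytic functionals for arbitrary weight matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent quasianalytic functionals and ultradistributions as boundary values of harmonic functions for every weight matrix whose class contains the real analytic functions. This removes both regularity assumptions from a theorem of Debrouwere and Vindas. The harmonic functions are singled out by a bound on the Ces\`aro means of their Taylor series in the normal variable. Pointwise bounds on the normal derivatives can serve instead if and only if the class is stable under differentiation, as all Braun-Meise-Taylor classes are. We deduce H\"ormander's support theorem without stability under differentiation, and a representation on open sets that includes the quasianalytic case.
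\end{abstract}
\maketitle

\section{Introduction}

An analytic functional $f$ carried by a compact set $K\subset\R^d$ is the jump across $\R^d$ of its Poisson transform, a harmonic function on $\R^{d+1}\setminus K$ \cite{Hormander,Komatsu1991,Schapira}. One would like to read off from this function whether $f$ acts on a given class of ultradifferentiable functions. Komatsu \cite{Komatsu1991} did so for sufficiently regular non-quasianalytic Denjoy-Carleman classes. Debrouwere and Vindas \cite[Theorem 4.6]{DV} treated classes defined by a weight matrix $\fM$, which may be quasianalytic. They identified $\cE'^{[\fM]}(K)$ with the boundary values of the harmonic functions whose modulus obeys a certain growth bound near $K$.

Their theorem has two regularity assumptions. The first, $[\fM.1]^*_{\mathrm w}$, is a weak form of logarithmic convexity of the sequences $M_p/p!$. The second, $[\fM.2]'$, is stability under differentiation. For a weight function $\omega$ they assume $(\alpha_0)$, that is, that $\omega$ is equivalent to a concave weight function. Assumptions of both kinds also appear in the work of Debrouwere and Kalmes \cite{DK} on hypoelliptic operators, and $(\alpha_0)$ is necessary for the related description by almost analytic extensions \cite{FNRS}.

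In this article we remove both assumptions. We only ask that the class contain the real analytic functions, as is needed to define the Poisson transform. Instead of estimating a harmonic function $F(x,y)$ as $y\to0$, we fix a height $r>0$ and consider
$$
a_p(x)=\frac{(-r)^p}{p!}\,\partial_y^pF(x,r),\qquad p\in\N,
$$
for $x$ in a neighborhood $\Theta$ of $K$. Thus $\sum a_p$ is the Taylor series of $F$ about $y=r$, evaluated at $y=0$. Let $\sigma_n$ be its Ces\`aro means of order $d$. Our main result, Theorem \ref{main}, gives the split exact sequence and the topological isomorphism of \cite[Theorem 4.6]{DV} for the harmonic functions satisfying
\begin{equation}\label{intro-1}
\Big|\int\sigma_n\psi\dx\Big|\le C\max_{|\alpha|\le n}\frac{\|\partial^\alpha\psi\|_{L^\infty}}{h^{|\alpha|}M_{|\alpha|}},\qquad n\in\N,\ \psi\in\cD(\Theta).
\end{equation}
This is required for some $M\in\fM$ and $h>0$ in the Beurling case, and for all of them in the Roumieu case. Under $[\fM.2]'$ alone, \eqref{intro-1} may be replaced by
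\begin{equation}\label{intro-2}
|a_p(x)|\le Ce^{\omega_M(p/h)},\qquad p\in\N,\ x\in\Theta.
\end{equation}
Under the assumptions of \cite{DV}, both conditions define the spaces used there.

The change of growth condition is necessary. Theorem \ref{sharp} shows, for $K$ with interior points, that $\cE'^{[\fM]}(K)$ can be described by bounds on the quantities $\sup_x|\partial_y^pF(x,y)|$ precisely when $[\fM.2]'$ holds. It also shows that bounds on $\sup_x|F(x,y)|$ describe $\cE'^{[\omega]}(K)$, where $\omega(t)=o(t)$, only under $(\alpha_0)$.

We give two applications. H\"ormander \cite{Hormander85} proved that quasianalytic functionals have a smallest carrier. Versions for weight functions and weight matrices were obtained in \cite{HM,Debrouwere,DV}. All of these concern classes that are stable under differentiation, and Theorem \ref{support} removes this restriction. Theorem \ref{local} extends the exact sequence for non-quasianalytic ultradistributions on open sets \cite[Theorem 4.13]{DV}, as a sequence of vector spaces, to all our classes.

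Condition \eqref{intro-1} is modeled on the classical characterization of Fourier-Stieltjes series by their Fej\'er means. On the ball, spherical harmonic expansions were used for ultradistributional boundary values by Vu\v{c}kovi\'c and Vindas \cite{VV}, and their Ces\`aro means were used for growth spaces by Eikrem and Malinnikova \cite{EM}. Our $a_p$ serve as a local substitute for such expansions, since Laplace's equation forces $a_p$ to oscillate at a frequency of about $p/r$. We multiply them by cut-off functions whose regularity depends on $p$. This device goes back to Ehrenpreis and H\"ormander (cf.\ \cite{Hormander85} and \cite[Sections 1.4 and 8.4]{Hormander}). The main difficulty is to use it without losing a single derivative.

Our notation is as follows. We write $\Theta\Subset\Omega$ if $\Theta$ is open and relatively compact in $\Omega$, and $B_\delta$ for the open ball in $\R^d$ with center $0$ and radius $\delta$. We regard $\R^d$ as the hyperplane $y=0$ in the space $\R^{d+1}$ of points $(x,y)$. An open set $V\subseteq\R^{d+1}$ is \emph{symmetric} if it is invariant under $y\mapsto-y$. Then $\cH_-(V)$ is the Fr\'echet space of harmonic functions on $V$ that are odd in $y$. The Fourier transform is $\widehat\varphi(\xi)=\int\varphi(x)e^{-ix\xi}\dx$. The constant $C$ may change from line to line.

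\section{Weights and ultradifferentiable classes}

\subsection{Weight matrices}
A \emph{weight sequence} is a positive sequence $M=(M_p)_{p\in\N}$ with $M_0=1$ whose quotients $m_p=M_p/M_{p-1}$ are non-decreasing and tend to infinity. The quotients of $L$ are denoted by $l_p$. We have $M_pM_q\le M_{p+q}$. The associated function $\omega_M(t)=\sup_p\log(t^p/M_p)$ satisfies $M_p=\sup_{t>0}t^pe^{-\omega_M(t)}$ \cite[Proposition 3.2]{Komatsu}. We set $\tau(M)=\liminf_{p}m_p/p$. If $\tau(M)>R>0$, then
\begin{equation}\label{tau}
R^pp!\le CM_p,\qquad \omega_M(t)\le t/R+C .
\end{equation}
For $h>0$ we write $h\cdot M=(h^pM_p)_{p\in\N}$, so that $\omega_{h\cdot M}(t)=\omega_M(t/h)$.

A \emph{weight matrix} \cite{RS,FNRS} is a non-empty set $\fM$ of weight sequences that is totally ordered by $\le$. We put
$$
\fL=\{h\cdot M\mid M\in\fM,\ h>0\}.
$$
Square brackets stand for both the Beurling case $(\,\cdot\,)$ and the Roumieu case $\{\,\cdot\,\}$. Where two statements differ, the Roumieu version is given in parentheses. There is a decreasing (increasing) sequence $(L^{(k)})_{k\ge1}$ in $\fL$ such that each $L\in\fL$ satisfies $L^{(k)}\le L$ ($L\le L^{(k)}$) for some $k$; see the proof of \cite[Lemma 2.5]{FNRS}. We consider the conditions
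\begin{itemize}
\item[$(\cA)$] $\tau(M)=\infty$ for all $M\in\fM$;
\item[$\{\cA\}$] $\tau(M)>0$ for some $M\in\fM$;
\item[$(\fM.2)'$] $\forall L\in\fL\ \exists Q\in\fL\ \exists C>0\ \forall p\in\N: Q_{p+1}\le CL_p$;
\item[$\{\fM.2\}'$] $\forall Q\in\fL\ \exists L\in\fL\ \exists C>0\ \forall p\in\N: Q_{p+1}\le CL_p$.
\end{itemize}
By \eqref{tau} and $m_p\ge M_p^{1/p}$, one may replace $\tau(M)$ by $\liminf_p(M_p/p!)^{1/p}$ in $[\cA]$. Hence $[\cA]$ says exactly that the class defined below contains the real analytic functions \cite[Proposition 4.6]{RS}. Condition $(\cA)$ is called $(NA)$ in \cite{DV}, where it is assumed in both cases.

\emph{Throughout, $\fM$ is a weight matrix satisfying $[\cA]$.} We shall often need $\tau(L)$ to be large. This is automatic in the Beurling case, and in the Roumieu case it can be achieved by enlarging $L$ within $\fL$.

For any fixed $s>0$, condition $[\fM.2]'$ holds if and only if for each $L\in\fL$ there is $Q\in\fL$ (for each $Q\in\fL$ there is $L\in\fL$) such that
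\begin{equation}\label{dc}
(1+t)^se^{\omega_L(t)}\le Ce^{\omega_Q(t)},\qquad t\ge0.
\end{equation}
For $s=1$ this follows from the two formulas relating $M$ and $\omega_M$, and one passes between different values of $s$ by iteration.

\begin{remark}
For a single sequence, the condition $[\fM.1]^*_{\mathrm w}$ of \cite{DV} reads $m_q/q\le Cm_p/p$ for $q\le p$. Choose integers with $p_1=0$ and $p_{k+1}\ge2\exp(p_k^2)$, and set $m_p=kp_{k+1}$ for $p_k<p\le p_{k+1}$. Then $\tau(M)=\infty$ and $\sum1/m_p=\infty$. This quasianalytic sequence satisfies neither $[\fM.1]^*_{\mathrm w}$ nor $[\fM.2]'$.
\end{remark}

\subsection{Test functions and functionals}
For $S\subseteq\R^d$ and a weight sequence $L$ we set
$$
|\varphi|_{j,S}=\max_{|\alpha|=j}\sup_{S}|\partial^\alpha\varphi|,\qquad \|\varphi\|_{L,S}=\sup_{j\in\N}\frac{|\varphi|_{j,S}}{L_j},
$$
and we omit $S$ if $S=\R^d$. For $\Theta$ open, $\cB^L(\Theta)$ is the Banach space of all $\varphi\in C^\infty(\Theta)$ with $\|\varphi\|_{L,\Theta}<\infty$. For $\Omega\subseteq\R^d$ open we define
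$$
\cE^{(\fM)}(\Omega)=\varprojlim_{\Theta\Subset\Omega}\varprojlim_{L\in\fL}\cB^L(\Theta),\qquad
\cE^{\{\fM\}}(\Omega)=\varprojlim_{\Theta\Subset\Omega}\varinjlim_{L\in\fL}\cB^L(\Theta).
$$
The Roumieu class of the sequence $p!$ is the space $\cA(\Omega)$ of real analytic functions. It is continuously included in $\cE^{[\fM]}(\Omega)$. The restriction $\cB^L(\Theta)\to\cB^{2\cdot L}(\Theta')$ is compact for $\Theta'\Subset\Theta$. Hence $\cE^{(\fM)}(\Omega)$ is a Fr\'echet-Schwartz space, and its strong dual is bornological. A subset of $\cE^{\{\fM\}}(\Omega)$ is bounded if and only if, for each $\Theta\Subset\Omega$, it is bounded in some $\cB^L(\Theta)$.

We check that the usual approximation argument (cf.\ \cite[Proposition 3.2]{Hormander85}) does not need $[\fM.2]'$.

\begin{lemma}\label{density}
The polynomials are dense in $\cE^{[\fM]}(\Omega)$.
\end{lemma}
\begin{proof}
Let $\Theta'\Subset\Theta\Subset\Omega$, let $\chi\in\cD(\Theta)$ equal $1$ near $\overline{\Theta'}$, and let $\varphi\in\cB^L(\Theta)$. Put $E_\nu(x)=(\nu/\pi)^{d/2}e^{-\nu|x|^2}$ and $\varphi_\nu=E_\nu*(\chi\varphi)$. If $|\alpha|=j$, then $\partial^\alpha\varphi_\nu-E_\nu*(\chi\partial^\alpha\varphi)$ is a sum of $j$ terms
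$$
\partial^\beta E_\nu*\big((\partial_i\chi)\,\partial^{\beta'}\varphi\big),\qquad |\beta|+|\beta'|=j-1.
$$
Outside a fixed neighborhood of $0$, Cauchy's inequalities give $|\partial^\beta E_\nu|\le CH^{|\beta|}|\beta|!$ with $C,H$ independent of $\nu$. For $\tau(L)>H$ we obtain $|\varphi_\nu|_{j,\Theta'}\le C(L_j+jL_{j-1})\le CL_j$. Each derivative of $\varphi_\nu$ converges uniformly on $\Theta'$ to that of $\varphi$, so $\varphi_\nu\to\varphi$ in $\cB^{2\cdot L}(\Theta')$. Finally, $\varphi_\nu$ is entire, so its Taylor series converges in this space.
\end{proof}

We may therefore identify the elements of the strong dual $\cE'^{[\fM]}(\Omega)$ with linear forms on the polynomials. For $K\subset\R^d$ compact we put
$$
\cE'^{[\fM]}(K)=\varprojlim_{\Omega\supset K}\cE'^{[\fM]}(\Omega).
$$
This is a subspace of the space $\cA'(K)$ of analytic functionals carried by $K$. The latter is the Fr\'echet space of linear forms $f$ for which all the seminorms
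$$
s_{H,K}(f)=\sup\{|\langle f,\varphi\rangle|\mid\varphi\text{ a polynomial},\ |\varphi|_{j,K}\le H^jj!\text{ for all }j\},\qquad H\ge1,
$$
are finite; see \cite[Section 9.1]{Hormander}. For $f\in\cA'(\R^d)$ we also set
$$
\|f\|'_L=\sup\{|\langle f,\varphi\rangle|\mid\varphi\in\cA(\R^d),\ \|\varphi\|_L\le1\}.
$$
If $f\in\cE'^{[\fM]}(\R^d)$, this is finite for some (for all) $L\in\fL$.

\subsection{Weight functions}\label{sect-wf}
A \emph{weight function} \cite{BMT} is a continuous non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing on $[0,1]$ such that $\omega(2t)=O(\omega(t))$, $\omega(t)=O(t)$, $\log t=o(\omega(t))$, and $\phi(t)=\omega(e^t)$ is convex. It satisfies $(\alpha_0)$ if there are $C,t_0$ such that $\omega(\mu t)\le C\mu\omega(t)$ for all $\mu\ge1$ and $t\ge t_0$.

Let $\phi^*$ be the Young conjugate of $\phi$. The sequences $W^k_p=\exp(\phi^*(kp)/k)$, $k>0$, form a weight matrix $\fM_\omega$, and $\cE^{[\fM_\omega]}(\Omega)$ is the Braun-Meise-Taylor space $\cE^{[\omega]}(\Omega)$ \cite[Corollary 5.15]{RS}. Since $\phi^*$ is non-decreasing and $\phi^{**}=\phi$,
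$$
\omega_{W^k}(t)\le\omega(t)/k\le\omega_{W^k}(t)+\log t,\qquad t\ge1.
$$
So, up to additive constants, each $\omega_L$ with $L\in\fL$ lies between two positive multiples of $\omega$, and each positive multiple of $\omega$ lies between two functions $\omega_L$. Consequently $\fM_\omega$ satisfies $[\fM.2]'$ and $\{\cA\}$, and it satisfies $(\cA)$ if $\omega(t)=o(t)$.

\section{Taylor series in the normal variable}

Fix $r>0$ and $\Theta\Subset\R^d$. For $F$ harmonic near $\overline\Theta\times\{r\}$ we define
$$
a_p(x)=\frac{(-r)^p}{p!}\,\partial^p_yF(x,r),\qquad
\sigma_n=\binom{n+d}{d}^{-1}\sum_{p=0}^n\binom{n-p+d}{d}a_p.
$$
We write $a_p[F]$ and $\sigma_n[F]$ when $F$ needs to be specified. For a weight sequence $L$ we put $\|\psi\|_L^{q,n}=\max_{q\le j\le n}|\psi|_j/L_j$, where $n$ need not be an integer, and
\begin{align*}
N_L(F)&=\sup\Big\{\Big|\int\sigma_n\psi\dx\Big|\ \Big|\ n\in\N,\ \psi\in\cD(\Theta),\ \|\psi\|_L^{0,n}\le1\Big\},\\
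T_L(F)&=\sup_{p\in\N}\sup_{x\in\Theta}|a_p(x)|e^{-\omega_L(p)}.
\end{align*}
Both quantities increase with $L$ and with $\Theta$. With $\Delta$ the Laplacian in $x$, we have
\begin{equation}\label{recursion}
a_p=\frac{(p-2k)!}{p!}(-r^2\Delta)^ka_{p-2k},\qquad 2k\le p.
\end{equation}
Since $p!/(p-j)!\ge(p/e)^j$, integration by parts gives, for $p\ge1$ and even $j\le p$,
\begin{equation}\label{parts}
\Big|\int a_p\psi\dx\Big|\le\Big(\frac{er\sqrt d}{p}\Big)^j|\psi|_j\int_{\supp\psi}|a_{p-j}|\dx.
\end{equation}

For $S\subset\R^d$ compact, let $D_r(S)$ be the union of the closed balls in $\R^{d+1}$ with radius $r$ and center $(x,r)$, $x\in S$. It meets $\R^d$ in $S$. If $F$ is harmonic near a closed ball with center $(x,r)$ and radius $\rho$, the Poisson formula for that ball extends $z\mapsto F(x,r+z)$ holomorphically to the disc $|z|<\rho$. On each smaller disc the extension is bounded by a constant times the maximum of $|F|$ on the ball. Thus, for an open set $W\supset D_r(S)$, there are $C,c>0$ and a compact $J\subset W$ such that
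\begin{equation}\label{decay}
\sup_S|a_p|\le Ce^{-cp}\sup_J|F|,\qquad F\text{ harmonic on }W.
\end{equation}
If $F$ is only harmonic near $D_r(S)\setminus\R^d$, then for each $\eps>0$
\begin{equation}\label{abel}
\sup_S|a_p|=O(e^{\eps p}),\qquad \sum_{p=0}^\infty e^{-\eps p}a_p=F(\,\cdot\,,y_\eps)\ \text{ on }S,\qquad y_\eps=r(1-e^{-\eps}).
\end{equation}

The purpose of this section is to prove the next three results. The first one replaces multiplication by a cut-off function of the class, which may not exist. Its part $(ii)$ is only needed in Subsection \ref{sect-open}.

\begin{theorem}\label{localization}
Let $\Theta_0$ be open and let $\delta>0$ satisfy $\Theta_0+B_{9\delta}\subseteq\Theta$. There are $\gamma,R>0$ with the following property. For each weight sequence $L$ with $\tau(L)>R$ there are $C>0$ and $\zeta_p\in\cD(\Theta_0+B_{6\delta})$, with $0\le\zeta_p\le1$ and $\zeta_p=1$ on $\Theta_0+B_{2\delta}$, such that the following holds whenever $F$ is harmonic near $D_r(\overline\Theta)\setminus\R^d$ and $N_L(F)<\infty$.
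\begin{itemize}
\item[$(i)$] The continuous functions $F_\eps=\sum_pe^{-\eps p}\zeta_pa_p$, $\eps>0$, have norm at most $CN_L(F)$ in the dual of $\cB^{\gamma\cdot L}(\Theta)$, and they converge in this norm as $\eps\to0^+$.
\item[$(ii)$] For all probability densities $\varrho\in\cD(B_\delta)$, all $\varphi\in C^\infty(\Theta)$, and all $p\in\N$,
$$
\Big|\int a_p\,(\zeta_p-\zeta_p*\varrho)\,\varphi\dx\Big|\le\frac{CN_L(F)}{(p+1)^2}\max_{|\beta|\le2d+2}\|\partial^\beta\varphi\|_{\gamma\cdot L,\Theta\setminus\Theta_0}.
$$
\end{itemize}
\end{theorem}

The second result concerns the Poisson kernel $P(x,y)=y/(c_{d+1}|(x,y)|^{d+1})$, where $c_{d+1}$ is the area of the unit sphere in $\R^{d+1}$. For $y>0$ the Fourier transform of $P(\,\cdot\,,y)$ is $\frac12e^{-y|\xi|}$.

\begin{proposition}\label{kernels}
If $\tau(L)>6/r$, there is $C>0$ such that for all $n,p\in\N$ and $\psi\in\cD(\R^d)$
$$
\|\sigma_n[P]*\psi\|_L\le C\|\psi\|_L^{0,n},\qquad \|a_p[P]\|_L\le C(p+1)^{d-1}e^{\omega_L(2p/r)}.
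$$
\end{proposition}

\begin{proposition}\label{comparison}
Put $c=er\sqrt d$. Let $L$ and $Q$ be weight sequences such that $\tau(Q)>1/c$ and $(1+t)^3e^{\omega_L(t)}=O(e^{\omega_Q(t/c)})$. Then $N_Q(F)\le CT_L(F)$, with $C$ independent of $F$.
\end{proposition}

We prepare the proof of Theorem \ref{localization} with two lemmas on multipliers. For $w\in C^\infty([0,\infty))$ we set
$$
\|w\|=\sum_{i=0}^{d+1}\sup_{t\ge0}t^i|w^{(i)}(t)|+\sum_{i=1}^{d+1}\int_0^\infty t^{i-1}|w^{(i)}(t)|\dt.
$$
This norm is invariant under dilations, and $\|w_1w_2\|\le C\|w_1\|\|w_2\|$ by Leibniz' rule.

\begin{lemma}\label{summation}
There is $C$, depending only on $d$, such that if $\supp w\subseteq[0,n]$, then
$$
\Big|\sum_pw(p)\int a_p\psi\dx\Big|\le C\|w\|N_L(F)\|\psi\|_L^{0,n},\qquad\psi\in\cD(\Theta).
$$
\end{lemma}
\begin{proof}
Let $Dw(t)=w(t)-w(t+1)$. Summing by parts $d+1$ times, we find
$$
\sum_pw(p)a_p=\sum_{m\le n}\binom{m+d}{d}D^{d+1}w(m)\,\sigma_m.
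$$
Now use $|D^{d+1}w(0)|\le2^{d+1}\sup|w|$ and, for $m\ge1$, the inequality $|D^{d+1}w(m)|\le\int_m^{m+d+1}|w^{(d+1)}|\dt$.
\end{proof}

Fix $c_0>0$ and a probability density $\eta\in\cD(B_{c_0})$ with $\|\partial_i\eta\|_{L^1}\le1$ for all $i$. Put $\eta_\lambda(x)=\lambda^d\eta(\lambda x)$. Given $\delta>0$ and $m\ge1$, let $u_m$ be the $m$-th convolution power of $\eta_{c_0m/\delta}$. It is a probability density satisfying
\begin{equation}\label{ehrenpreis}
u_m\in\cD(B_\delta),\qquad\|\partial^\alpha u_m\|_{L^1}\le(c_0m/\delta)^{|\alpha|},\quad|\alpha|\le m.
\end{equation}

If $w$ vanishes for small arguments, the derivatives of low order can be dropped from Lemma \ref{summation}.

\begin{lemma}\label{block}
Let $\kappa,\delta>0$. There is $B\ge1$, depending only on $d$ and $r/\kappa$, with the following property. Suppose that $q\ge1$, $l_q\ge q\max\{4/\kappa,3c_0/\delta\}$, $n\ge\kappa l_q$, and $\supp w\subseteq[\kappa l_q,n]$. Then, for all $\psi\in\cD(\Theta)$ with $\supp\psi+B_\delta\subseteq\Theta$,
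$$
\Big|\sum_pw(p)\int a_p\psi\dx\Big|\le B^q\|w\|N_L(F)\|\psi\|_L^{q,n}.
$$
\end{lemma}
\begin{proof}
In this proof $C$ depends only on $d$. Assume that $\|\psi\|_L^{q,n}=1$. Put $\lambda=l_q$ and let $S$ be convolution with $\eta_\lambda$. For every test function $\varphi$,
$$
|S\varphi|_{j+1}\le\lambda|\varphi|_j,\qquad|\varphi-S\varphi|_j\le C\lambda^{-1}|\varphi|_{j+1}.
$$
Each term in the binomial expansion of $I=(S+(I-S))^{3q}$ contains $S^{2q}$ or $(I-S)^q$. Hence
$$
\psi=\psi_0+\psi_1,\qquad\psi_0=S^{2q}U_0\psi,\qquad\psi_1=(I-S)^qU_1\psi,
$$
where $U_0,U_1$ are convolutions with measures of total variation at most $3^{3q}$. Both $\psi_0$ and $\psi_1$ belong to $\cD(\Theta)$, because $3qc_0/\lambda\le\delta$. For $j\le q$ we obtain
$$
\lambda^{-2q}|\psi_0|_{j+2q}+|\psi_1|_j\le C^q\lambda^{j-q}|\psi|_q\le C^ql_q^{j-q}L_q\le C^qL_j.
$$
For $q\le j\le n$ the left-hand side is at most $C^q|\psi|_j\le C^qL_j$. Therefore
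\begin{equation}\label{split}
\|\Delta^q\psi_0\|_L^{0,n}\le C^q\lambda^{2q},\qquad\|\psi_1\|_L^{0,n}\le C^q.
\end{equation}
Lemma \ref{summation} now gives the desired bound for $\psi_1$. For $\psi_0$ we use \eqref{recursion} to write
$$
\sum_pw(p)\int a_p\psi_0\dx=(-r^2)^q\sum_p\widetilde w(p)\int a_p\,\Delta^q\psi_0\dx,\qquad\widetilde w(t)=\frac{w(t+2q)}{(t+1)\cdots(t+2q)}.
$$
We have $\supp\widetilde w\subseteq[\kappa\lambda/2,n]$. The $i$-th derivative of $1/((t+1)\cdots(t+2q))$ is bounded in modulus by $(2q+i)^it^{-2q-i}$. So $t^i|\widetilde w^{(i)}(t)|\le C^q\|w\|t^{-2q}$ for $i\le d+1$, and thus $\|\widetilde w\|\le C^q(\kappa\lambda)^{-2q}\|w\|$. By Lemma \ref{summation} and \eqref{split}, the contribution of $\psi_0$ is at most $C^q(r/\kappa)^{2q}\|w\|N_L(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localization}]
Put $\kappa=\delta/(8c_0)$ and $A=2c_0/\delta$, take $B$ from Lemma \ref{block}, and set
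$$
\gamma=\frac1{4eB},\qquad R=\max\{4/\kappa,\ 3c_0/\delta,\ A/\gamma\}.
$$
Let $\tau(L)>R$ and choose $q_0\ge2d+2$ such that $l_q\ge Rq$ for $q\ge q_0$. Below, $C$ does not depend on $F$, $\varphi$, $\varrho$, $\eps$, or any index.

Pick a smooth non-increasing function $\theta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $q\ge q_0$ we put
$$
w_*(t)=\theta\Big(\frac t{2\kappa l_{q_0}}\Big),\qquad w_q(t)=\theta\Big(\frac t{2\kappa l_{q+1}}\Big)-\theta\Big(\frac t{2\kappa l_q}\Big).
$$
These functions form a partition of unity on $[0,\infty)$. We have $\|w_q\|\le2\|\theta\|$ and $\supp w_q\subseteq[2\kappa l_q,n_q]$, where $n_q=4\kappa l_{q+1}$. We define
$$
\chi_q=\mathbf 1_{\Theta_0+B_{4\delta}}*u_{2q}*(\eta_{l_{q+1}/2})^{*\lfloor n_q\rfloor},\qquad
\zeta_p=w_*(p)\chi_{q_0}+\sum_{q\ge q_0}w_q(p)\chi_q.
$$
The convolution power is supported in $B_\delta$, since $2c_0n_q/l_{q+1}=\delta$. So $\chi_q$ and $\zeta_p$ take values in $[0,1]$, equal $1$ on $\Theta_0+B_{2\delta}$, and belong to $\cD(\Theta_0+B_{6\delta})$.

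We first estimate products with $\chi_q$. Set $E_i=2^{-i}(2\gamma)^{\min\{i,q\}}L_i$. Then $\gamma^iL_i\le E_i$. For $j\ge q$ we have $\min\{i,q\}+\min\{j-i,q\}\ge q$, whence
$$
\sum_{i=0}^j\binom jiE_iE_{j-i}\le(2\gamma)^qL_j.
$$
By \eqref{tau}, $(Aq)^k\le e^qA^kk!\le Ce^q\gamma^kL_k$ for all $k$. Also, $L_ql_{q+1}^{i-q}\le L_i$ for $i\ge q$. Consequently, for $|\beta|\le q$ and $i\le n_q$,
\begin{equation}\label{cutoff}
|\partial^\beta\chi_q|_i\le(Aq)^{|\beta|+\min\{i,q\}}(l_{q+1}/2)^{\max\{i-q,0\}}\le C(Aq)^{|\beta|}e^qE_i.
\end{equation}
Leibniz' rule and the choice of $\gamma$ now give
\begin{equation}\label{product}
B^q\|(\partial^\beta\chi_q)\varphi\|_L^{q,n_q}\le C(Aq)^{|\beta|}2^{-q}\|\varphi\|_{\gamma\cdot L,\Theta}.
\end{equation}

$(i)$ By \eqref{abel}, the series defining $F_\eps$ converges absolutely and uniformly. We rearrange it into the finite sums $\chi_q\sum_pe^{-\eps p}w_q(p)a_p$ and the one coming from $w_*$. The norms $\|e^{-\eps t}w_q\|$ are bounded uniformly in $\eps$ and $q$. Hence Lemma \ref{block} and \eqref{product} yield
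$$
\Big|\sum_pe^{-\eps p}w_q(p)\int a_p\chi_q\varphi\dx\Big|\le C2^{-q}N_L(F)\|\varphi\|_{\gamma\cdot L,\Theta}.
$$
The sum coming from $w_*$ is bounded by Lemma \ref{summation}. Each finite sum converges in the dual norm as $\eps\to0^+$, so $(i)$ follows by dominated convergence.

$(ii)$ The finitely many terms coming from $w_*$ are again covered by Lemma \ref{summation}. Let $p\in\supp w_q$, $s=d+1$, and $\psi=(\chi_q-\chi_q*\varrho)\varphi$, and assume that the maximum in $(ii)$ is at most $1$. The function $\chi_q-\chi_q*\varrho$ satisfies \eqref{cutoff} up to a factor $2$, vanishes on $\Theta_0$, and is supported in $\Theta_0+B_{7\delta}$. As in \eqref{product}, we get $B^q\|\Delta^s\psi\|_L^{q,n_q}\le Cq^{2s}2^{-q}$. Take $w$ with $w(p-2s)=1$, $\|w\|\le Cp^{d+1}$, and
$$
\supp w\subset(p-2s-1,p-2s+1)\subseteq[\kappa l_q,n_q].
$$
By \eqref{recursion} and Lemma \ref{block},
$$
\Big|\int a_p\psi\dx\Big|\le Cp^{-2s}\Big|\int a_{p-2s}\Delta^s\psi\dx\Big|\le Cp^{-d-1}q^{2s}2^{-q}N_L(F)\le Cp^{-2}N_L(F).
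$$
It remains to multiply by $w_q(p)$ and to sum over $q$.
\end{proof}

\begin{remark}\label{cover}
Let finitely many open sets $U_i$ cover $\overline\Theta$, and let $N_{L,i}$ be defined as $N_L$ with $\Theta\cap U_i$ in place of $\Theta$. For $\delta$ small enough, Theorem \ref{localization} holds with $\max_iN_{L,i}(F)$ in place of $N_L(F)$. Indeed, partition $\Theta_0+B_{4\delta}$ into finitely many Borel sets $Z$ of diameter at most $\delta$. Each $Z+B_{5\delta}$ lies in some $\Theta\cap U_i$. The function $\chi_q$ splits accordingly into summands that satisfy \eqref{cutoff} and are supported in $Z+B_{2\delta}$, and Lemmas \ref{summation} and \ref{block} apply to each of them on the corresponding set $\Theta\cap U_i$. This gives part $(i)$, which is the only part that we claim and use in this form.
\end{remark}

\begin{proof}[Proof of Proposition \ref{kernels}]
Put $\pi_p(t)=e^{-t}t^p/p!$. The Fourier transform of $a_p[P]$ is $\frac12\pi_p(r|\xi|)$. Expanding $s^n=((s-t)+t)^n$, we find
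$$
\frac1{d!\,n!}\int_t^\infty(s-t)^ds^ne^{-s}\ds=\sum_{p=0}^n\binom{n-p+d}d\pi_p(t).
$$
Hence the Fourier transform of $\sigma_n[P]$ is $\frac12\int_0^\infty(1-r|\xi|/s)_+^d\,\pi_{n+d}(s)\ds$. By a theorem of Askey (see \cite[Theorem 6.20]{Wendland}), $(1-|\xi|)_+^k$ is positive definite on $\R^d$ for every integer $k\ge\lfloor d/2\rfloor+1$. So $(1-|\xi|/\mu)_+^d$ is the Fourier transform of a probability density $G_\mu$, and
$$
\sigma_n[P]*\psi=\frac12\int_0^\infty(G_{s/r}*\psi)\,\pi_{n+d}(s)\ds.
$$
This gives $|\sigma_n[P]*\psi|_j\le|\psi|_j$, which suffices for $j\le n$. For $j>n$, Bernstein's inequality shows that $|G_\mu*\psi|_j\le\mu^{j-n}|\psi|_n$. As $(i+d)/r\le l_i$ for all but finitely many $i$, we obtain
$$
|\sigma_n[P]*\psi|_j\le|\psi|_n\prod_{i=n+1}^j\frac{i+d}r\le C|\psi|_n\frac{L_j}{L_n}.
$$
This proves the first inequality. For the second one, put $m=j+d-1$. Then
$$
|a_p[P]|_j\le\int|\xi|^j\pi_p(r|\xi|)\dxi=Cr^{-j}\frac{(p+m)!}{p!}\le Cr^{-j}\big((2p)^m+(2e)^mm!\big),
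$$
and we conclude by \eqref{tau}, since $2e<6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comparison}]
Let $\psi\in\cD(\Theta)$ with $\|\psi\|_Q^{0,n}\le1$, let $1\le p\le n$, and put $t=p/c$. By \eqref{parts},
$$
\Big|\int a_p\psi\dx\Big|\le CT_L(F)e^{\omega_L(p)}\,Q_j/t^j
$$
for all even $j\le p$. If $p$ is large, then $Q_p/Q_{p-1}>t$, so $\min_{j\in\N}Q_j/t^j=e^{-\omega_Q(t)}$ is attained at some $j\le p$. If this $j$ is odd, passing to $j-1$ costs a factor at most $t/Q_1$. Hence $|\int a_p\psi\dx|\le CT_L(F)(p+1)^{-2}$. For the finitely many remaining $p$ this bound is obvious. The result follows because the coefficients of the $a_p$ in $\sigma_n$ lie in $[0,1]$.
\end{proof}

\section{Representation by boundary values}

\subsection{The Poisson transform of analytic functionals}
For $f\in\cA'(K)$ we set $P[f](x,y)=\langle f,P(x-\,\cdot\,,y)\rangle$, $(x,y)\in\R^{d+1}\setminus K$. We shall use the following form of \cite[Propositions 9.1.3 and 9.1.5]{Hormander}; see \cite[Theorem 4.1, Corollary 4.2, and Remark 4.3]{DV}.

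\begin{theorem}\label{analytic}
Let $K\subset\R^d$ be compact and let $V\supset K$ be open and symmetric. For each $F\in\cH_-(V\setminus K)$ there is $\bv(F)\in\cA'(K)$ such that
\begin{equation}\label{bv}
\langle\bv(F),\varphi\rangle=\lim_{y\to0^+}\int(F(x,y)-F(x,-y))\chi(x)\varphi(x)\dx
\end{equation}
for all polynomials $\varphi$ and all $\chi\in\cD(V\cap\R^d)$ equal to $1$ near $K$. The function $F-P[\bv(F)]$ extends harmonically to $V$. If $f\in\cA'(K)$, then $P[f]$ belongs to $\cH_-(\R^{d+1}\setminus K)$, vanishes at infinity, and satisfies $\bv(P[f])=f$.
\end{theorem}

Let $f\in\cA'(\R^d)$ and $F=P[f]$. We have $a_p[F](x)=\langle f,a_p[P](x-\,\cdot\,)\rangle$ and $\int\sigma_n[F]\psi\dx=\langle f,\sigma_n[P]*\psi\rangle$. For $\tau(L)>6/r$, Proposition \ref{kernels} therefore gives
\begin{equation}\label{poisson}
N_L(F)\le C\|f\|'_L,\qquad\sup_{\R^d}|a_p[F]|\le C(p+1)^{d-1}e^{\omega_L(2p/r)}\|f\|'_L.
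\end{equation}

\subsection{The representation of $\cE'^{[\fM]}(K)$}
Let $K\subset\R^d$ be compact and let $V\supset K$ be open and symmetric. Choose $\Theta\Subset\R^d$ and $r>0$ such that $K\subset\Theta$ and $D_r(\overline\Theta)\subset V$. For $K'\subset\Theta$ compact, let $\cC^L_-(V\setminus K')$ be the Fr\'echet space of all $F\in\cH_-(V\setminus K')$ with $N_L(F)<\infty$. Its topology is given by $N_L$ together with uniform convergence on compact sets. Letting $K'$ run through the compact neighborhoods of $K$ in $\Theta$, we define
$$
\cC^{(\fM)}_-(V\setminus K)=\varprojlim_{K'}\varinjlim_{L\in\fL}\cC^L_-(V\setminus K'),\qquad
\cC^{\{\fM\}}_-(V\setminus K)=\varprojlim_{K'}\varprojlim_{L\in\fL}\cC^L_-(V\setminus K').
$$
As a set, $\cC^{[\fM]}_-(V\setminus K)$ consists of the $F\in\cH_-(V\setminus K)$ with $N_L(F)<\infty$ for some (for all) $L\in\fL$. This is condition \eqref{intro-1}. Using $T_L$ instead of $N_L$, we obtain the spaces $\cT^{[\fM]}_-(V\setminus K)$, which correspond to \eqref{intro-2}. By \eqref{decay}, $\cH_-(V)$ is continuously included in all of these spaces.

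\begin{proposition}\label{bv-prop}
The mapping $\bv:\cC^{[\fM]}_-(V\setminus K)\to\cE'^{[\fM]}(K)$ is well-defined and continuous. For $F\in\cC^{[\fM]}_-(V\setminus K)$ and $\Omega$ open with $K\subset\Omega\subseteq V\cap\R^d$, formula \eqref{bv} holds for all $\varphi\in\cE^{[\fM]}(\Omega)$ and all $\chi\in\cD(\Omega)$ equal to $1$ near $K$.
\end{proposition}
\begin{proof}
The elements of $\cH_-(V\setminus K)$ vanish on $\Omega\setminus K$, so the choice of $\chi$ does not affect the limit. We may thus assume that $\chi\in\cD(\Theta_1)$ with $\Theta_1\Subset\Theta\cap\Omega$. Choose $\Theta_0\Subset\Theta_1$ such that $K\subset\Theta_0$ and $\chi=1$ on $\Theta_0$, and a compact neighborhood $K'\subset\Theta_0$ of $K$. We apply Theorem \ref{localization} with $\Theta_1$ in place of $\Theta$. Let $\tau(L)>R$ and $F\in\cC^L_-(V\setminus K')$. By \eqref{abel},
$$
\chi F(\,\cdot\,,y_\eps)=F_\eps+\sum_pe^{-\eps p}(\chi-\zeta_p)a_p.
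$$
The functions $\chi-\zeta_p$ are uniformly bounded and supported in $S=\overline{\Theta_1}\setminus\Theta_0$, and $D_r(S)\subset V\setminus K'$. By \eqref{decay}, the last sum converges uniformly as $\eps\to0^+$ and is bounded by $C\sup_J|F|$, for a compact set $J\subset V\setminus K'$. Hence the limit in \eqref{bv} exists for all $\varphi\in\cB^{\gamma\cdot L}(\Theta_1)$, and its modulus is at most
$$
C\big(N_L(F)+\sup_J|F|\big)\|\varphi\|_{\gamma\cdot L,\Theta_1}.
$$
In the Beurling case, this shows that $\bv:\cC^L_-(V\setminus K')\to\cE'^{(\fM)}(\Omega)$ is well-defined and continuous for each $L\in\fL$. In the Roumieu case, it shows that the limit is a continuous linear form on $\varinjlim_L\cB^L(\Theta_1)$ whenever $F\in\cC^{\{\fM\}}_-(V\setminus K)$. The continuity of $\bv$ then follows because every bounded subset of $\cE^{\{\fM\}}(\Omega)$ is bounded in some $\cB^{\gamma\cdot L}(\Theta_1)$ with $\tau(L)>R$.
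\end{proof}

\begin{proposition}\label{P-prop}
The Poisson transform maps $\cE'^{[\fM]}(K)$ continuously into the space $\cC^{[\fM]}_-(V\setminus K)$. Under $[\fM.2]'$ it also maps it continuously into $\cT^{[\fM]}_-(V\setminus K)$.
\end{proposition}
\begin{proof}
Fix $K'$ and let $\Omega$ be its interior. For $J\subset V\setminus K'$ compact, the set of functions $P(x-\,\cdot\,,y)$, $(x,y)\in J$, is bounded in $\cA(\Omega)$. So $P:\cE'^{[\fM]}(\Omega)\to\cH_-(V\setminus K')$ is continuous. In the Roumieu case each $\|\cdot\|'_L$ is a continuous seminorm on $\cE'^{\{\fM\}}(\Omega)$. In the Beurling case $\cE'^{(\fM)}(\Omega)$ is bornological, and each of its bounded sets is equicontinuous, hence bounded for some $\|\cdot\|'_L$. In both cases the first assertion follows from the first inequality in \eqref{poisson}.

Under $[\fM.2]'$, the second inequality in \eqref{poisson} and \eqref{dc} show that for each $L$ there is $Q$ (for each $Q$ there is $L$) such that $T_Q(P[f])\le C\|f\|'_L$. We conclude in the same way.
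\end{proof}

We can now prove our main result. We write $\cC^{[\fM]}_{0,-}(\R^{d+1}\setminus K)$ for the subspace of $\cC^{[\fM]}_-(\R^{d+1}\setminus K)$ of functions vanishing at infinity.

\begin{theorem}\label{main}
Let $\fM$ be any weight matrix satisfying $[\cA]$. Let $K\subset\R^d$ be compact and let $V\supset K$ be open and symmetric.
\begin{itemize}
\item[$(i)$] The locally convex space $\cC^{[\fM]}_-(V\setminus K)$ does not depend on $\Theta$ and $r$, and
$$
0\longrightarrow\cH_-(V)\longrightarrow\cC^{[\fM]}_-(V\setminus K)\xrightarrow{\ \bv\ }\cE'^{[\fM]}(K)\longrightarrow0
$$
is an exact sequence of continuous mappings. The Poisson transform is a continuous linear right inverse of $\bv$.
\item[$(ii)$] The mappings $\bv$ and $P[\,\cdot\,]$ are mutually inverse topological isomorphisms between $\cC^{[\fM]}_{0,-}(\R^{d+1}\setminus K)$ and $\cE'^{[\fM]}(K)$.
\item[$(iii)$] If $\fM$ satisfies $[\fM.2]'$, then $\cC^{[\fM]}_-(V\setminus K)=\cT^{[\fM]}_-(V\setminus K)$ as locally convex spaces.
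\end{itemize}
\end{theorem}
\begin{proof}
By the maximum principle, $\cH_-(V)$ carries the topology induced by $\cH_-(V\setminus K)$. Theorem \ref{analytic} and Propositions \ref{bv-prop} and \ref{P-prop} therefore show that
\begin{equation}\label{iso}
\cH_-(V)\times\cE'^{[\fM]}(K)\to\cC^{[\fM]}_-(V\setminus K),\qquad(U,f)\mapsto U+P[f],
\end{equation}
is a topological isomorphism, with inverse $F\mapsto(F-P[\bv(F)],\bv(F))$. This gives $(i)$. If $V=\R^{d+1}$, then $U+P[f]$ vanishes at infinity exactly when $U=0$, which gives $(ii)$. Under $[\fM.2]'$, Proposition \ref{comparison} and \eqref{dc} show that $\cT^{[\fM]}_-(V\setminus K)$ is continuously included in $\cC^{[\fM]}_-(V\setminus K)$. The reverse continuous inclusion follows from \eqref{iso} and Proposition \ref{P-prop}.
\end{proof}

\begin{remark}
Suppose that $\fM$ satisfies $[\fM.1]^*_{\mathrm w}$, $[\fM.2]'$, and $(NA)$. Then \cite[Theorem 4.6]{DV} shows that \eqref{iso} is also a topological isomorphism onto the space $\cH^{[\fM]}_-(V\setminus K)$ defined there. That space thus equals $\cC^{[\fM]}_-(V\setminus K)$, and Theorem \ref{main} extends the theorem of Debrouwere and Vindas.
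\end{remark}

\begin{corollary}
Let $\omega$ be any weight function, with $\omega(t)=o(t)$ in the Beurling case. Then Theorem \ref{main} holds for $\cE'^{[\omega]}(K)$. A function $F\in\cH_-(V\setminus K)$ has its boundary value in $\cE'^{[\omega]}(K)$ if and only if for some (for all) $k>0$
$$
\sup_{p\in\N}\sup_{x\in\Theta}\frac{r^p|\partial_y^pF(x,r)|}{p!}\,e^{-k\omega(p)}<\infty.
$$
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to $\fM_\omega$ and use Theorem \ref{analytic} and Subsection \ref{sect-wf}.
\end{proof}

\subsection{The range of pointwise growth conditions}
Given $v:\N\times(0,1]\to[0,\infty)$, we set
$$
\|F\|_v=\sup\{v(p,y)|\partial_y^pF(x,y)|\mid p\in\N,\ x\in\R^d,\ 0<y\le1\}.
$$
We say that a sequence $(v_k)$ of such functions \emph{describes} $\cE'^{[\fM]}(K)$ if this space consists exactly of the $f\in\cA'(K)$ with $\|P[f]\|_{v_k}<\infty$ for some (for all) $k$.

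\begin{theorem}\label{sharp}
Let $K\subset\R^d$ be a compact set with non-empty interior.
\begin{itemize}
\item[$(i)$] Some sequence $(v_k)$ describes $\cE'^{[\fM]}(K)$ if and only if $\fM$ satisfies $[\fM.2]'$.
\item[$(ii)$] Let $\omega$ be a weight function with $\omega(t)=o(t)$. If $\cE'^{[\omega]}(K)$ is described by a sequence with $v_k(p,\,\cdot\,)=0$ for all $p\ge1$, then $\omega$ satisfies $(\alpha_0)$.
\end{itemize}
\end{theorem}
\begin{proof}
Under $[\fM.2]'$ we may take $v_k(p,1)=e^{-\omega_{L^{(k)}}(p)}/p!$ and $v_k(p,y)=0$ for $y<1$. This follows from Theorem \ref{main} and \eqref{poisson}, with $V=\R^{d+1}$ and $r=1$.

Conversely, let $(v_k)$ describe $\cE'^{[\fM]}(K)$. We may assume that $B_{2\delta}\subset K$ for some $\delta>0$. The functions $f\mapsto\|P[f]\|_{v_k}$ and $f\mapsto\|f\|'_L$ are lower semicontinuous on $\cA'(K)$. So the subspaces $X_k$ and $Y_L$ on which they are finite become Fr\'echet spaces when these seminorms are added to those of $\cA'(K)$. By \eqref{poisson} and Proposition \ref{bv-prop}, $\cE'^{[\fM]}(K)$ is the union (intersection) of the $Y_{L^{(k)}}$, and by assumption it is that of the $X_k$. We apply Baire's theorem twice. For each $L\in\fL$ there is $Q\in\fL$ (for each $Q\in\fL$ there is $L\in\fL$) such that, for some $C,H$ and all $f\in\cA'(K)$,
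\begin{equation}\label{baire}
\|P[f]\|_v\le C(\|f\|'_L+s_{H,K}(f)),\qquad\|f\|'_Q\le C(\|P[f]\|_v+s_{H,K}(f)).
\end{equation}
Here $v$ is the maximum of finitely many $v_k$. Enlarging $L$ preserves \eqref{baire}, so we may take $\tau(L)$ as large as we wish in terms of $H$ and $\delta$.

We first bound $v$. Put $\Phi=\partial_y^pP(\,\cdot\,,y)$. The first inequality in \eqref{baire}, applied to the derivatives of the Dirac measure, gives $v(p,y)|\Phi|_j\le CL_j$. We have $\widehat\Phi=\frac12(-|\xi|)^pe^{-y|\xi|}$ and
$$
I_j:=\int|\xi|^j|\widehat\Phi|\dxi=c\,n!\,y^{-n-1},\qquad n=j+p+d-1,
$$
where $c$ depends only on $d$. We claim that $I_j\le Cd^{j/2}|\Phi|_j$. For even $j$ this follows from $I_j=(2\pi)^d|\Delta^{j/2}\Phi(0)|$. For odd $j$, the even case and Landau's inequality $|\Phi|_{j+1}^2\le4|\Phi|_j|\Phi|_{j+2}$ give
$$
I_jI_{j+2}\le2I_{j+1}^2\le Cd^{j}|\Phi|_j|\Phi|_{j+2}\le Cd^j|\Phi|_jI_{j+2}.
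$$
This is the claim with $d^j$ in place of $d^{j/2}$, and we only use this weaker form: $I_j\le Cd^j|\Phi|_j$ for all $j$. By Stirling's formula and $y\le1$, we have $t^{n+1/2}e^{-yt}\le Cn!\,y^{-n-1/2}\le CI_j$. Thus $v(p,y)t^{n+1/2}e^{-yt}\le Cd^jL_j$. Taking the best $j$ and writing $L'=d\cdot L$, we find
\begin{equation}\label{v-bound}
v(p,y)\,t^pe^{-yt}\le Ct^{1/2-d}e^{-\omega_{L'}(t)},\qquad t>0.
\end{equation}

Next, we test the second inequality in \eqref{baire} on
$$
g_\lambda(x)=e^{i\lambda x_1}(u_1*u_m)(x),\qquad m=\lceil b\lambda\rceil,\quad\lambda\ge1/b,
$$
with $u_m$ as in \eqref{ehrenpreis}. Integrating by parts $m$ times, we obtain
$$
s_{H,K}(g_\lambda)\le\Big(\frac{(c_0/\delta+H)m}{\lambda}\Big)^m,\qquad\sup_{|\xi|\le\lambda/2}|\widehat{g_\lambda}(\xi)|\le\Big(\frac{2\sqrt d\,c_0m}{\delta\lambda}\Big)^m.
$$
Fix $b>0$ so small that both bounds are at most $e^{-b\lambda}$. We also have $\|\widehat{g_\lambda}\|_{L^1}\le\|\widehat{u_1}\|_{L^1}$, and $\|g_\lambda\|'_Q\ge e^{-\omega_Q(\lambda)}$ because $\langle g_\lambda,e^{-i\lambda x_1}\rangle=1$. We estimate $\partial_y^pP[g_\lambda]$ by Fourier inversion, using \eqref{v-bound} on the region $|\xi|\le\lambda/2$. Then \eqref{baire} yields
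\begin{equation}\label{test}
e^{-\omega_Q(\lambda)}\le C\sup_{p,y}\sup_{t\ge\lambda/2}v(p,y)\,t^pe^{-yt}+Ce^{-b\lambda/2}.
\end{equation}
If $\tau(L)>4/b$, then \eqref{v-bound} and \eqref{tau} bound the right-hand side by $C\lambda^{-1/2}e^{-\omega_{L'}(\lambda/2)}$. This is \eqref{dc} with $s=1/2$ and with $2d\cdot L$ in place of $L$. Since $\fL$ is invariant under $L\mapsto h\cdot L$, part $(i)$ follows.

In the situation of $(ii)$ only $p=0$ occurs in \eqref{test}. Its last term can be absorbed for large $\lambda$, because $\omega_Q(\lambda)=o(\lambda)$. By \eqref{v-bound} with $t=1$, $v$ is bounded. So, for $\mu\ge1$ and $\lambda\ge2$,
$$
v(0,y)e^{-y\lambda/2}\le C\big(v(0,y)e^{-y\mu\lambda/2}\big)^{1/\mu}\le Ce^{-\omega_{L'}(\mu\lambda/2)/\mu}.
$$
Hence $\omega_{L'}(\mu\lambda/2)\le\mu(\omega_Q(\lambda)+C)$ for all $\mu\ge1$ and all $\lambda$ beyond a fixed bound. By Subsection \ref{sect-wf}, this implies $(\alpha_0)$.
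\end{proof}

\subsection{Application: supports without stability under differentiation}
Every $f\in\cA'(\R^d)$ has a smallest carrier $\supp_{\cA'}f$ in $\R^d$ \cite[Theorem 9.1.6]{Hormander}. As observed in \cite{DV}, a harmonic representation transfers this property to quasianalytic functionals.

\begin{theorem}\label{support}
Let $\fM$ be any weight matrix satisfying $[\cA]$ and let $f\in\cE'^{[\fM]}(\R^d)$. Then $\supp_{\cA'}f$ is the smallest compact set $K$ such that $f\in\cE'^{[\fM]}(K)$.
\end{theorem}
\begin{proof}
Every such $K$ carries $f$ as an analytic functional, so it contains $\supp_{\cA'}f$. For $K=\supp_{\cA'}f$ we have $P[f]\in\cC^{[\fM]}_-(\R^{d+1}\setminus K)$ by \eqref{poisson}. Hence $f=\bv(P[f])\in\cE'^{[\fM]}(K)$.
\end{proof}

\subsection{The representation on open sets}\label{sect-open}
Let $V\subseteq\R^{d+1}$ be open and symmetric and put $\Omega=V\cap\R^d$. The quotient $\cH_-(V\setminus\Omega)/\cH_-(V)$ is the space of hyperfunctions on $\Omega$, and we write $\bv(F)$ for the class of $F$. Hyperfunctions form a flabby sheaf. Its sections supported in a compact set $K$ are the $f\in\cA'(K)$, represented by $P[f]$ \cite{Komatsu1991,Schapira}.

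Let $\cD'^{[\fM]}$ be the subsheaf of hyperfunctions that agree near each point with an element of $\cE'^{[\fM]}(\R^d)$. For non-quasianalytic classes, Theorem \ref{support} and partitions of unity identify it with the usual sheaf of ultradistributions. For the quasianalytic Roumieu classes of \cite{Hormander85} it is the flabby sheaf constructed there.

Let $\cC^{[\fM]}_-(V\setminus\Omega)$ consist of all $F\in\cH_-(V\setminus\Omega)$ with the following property: each point of $\Omega$ has a neighborhood $\Theta\Subset\Omega$ and a height $r>0$ such that $D_r(\overline\Theta)\subset V$ and $N_L(F)<\infty$ for some (for all) $L\in\fL$.

\begin{theorem}\label{local}
Let $\fM$ be any weight matrix satisfying $[\cA]$. Then
$$
0\longrightarrow\cH_-(V)\longrightarrow\cC^{[\fM]}_-(V\setminus\Omega)\xrightarrow{\ \bv\ }\cD'^{[\fM]}(\Omega)\longrightarrow0
$$
is an exact sequence of vector spaces. Under $[\fM.2]'$ one may replace $N_L$ by $T_L$. The sections of $\cD'^{[\fM]}$ supported in a compact set $K$ form the space $\cE'^{[\fM]}(K)$.
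\end{theorem}
\begin{proof}
Let $F\in\cH_-(V\setminus\Omega)$ and $D_r(\overline\Theta)\subset V$. Suppose that $\bv(F)$ agrees near $\overline\Theta$ with some $f\in\cE'^{[\fM]}(\R^d)$. Then $F-P[f]$ is harmonic near $D_r(\overline\Theta)$. By \eqref{decay} and \eqref{poisson}, $N_L(F)$ is finite for some (for all) $L$, and under $[\fM.2]'$ the same holds for $T_L(F)$. In particular, if $g\in\cA'(K)$ is a section of $\cD'^{[\fM]}$, this applies to $P[g]$ near each point of $\R^d$, with $r=1$. By Remark \ref{cover}, the proof of Proposition \ref{bv-prop} then gives $g\in\cE'^{[\fM]}(K)$. This proves the last assertion.

In view of Proposition \ref{comparison}, it remains to show the following. If $N_L(F)<\infty$ for some (for all) $L$, and $\Theta_0\Subset\Theta$, then $\bv(F)$ agrees on $\Theta_0$ with some $f\in\cE'^{[\fM]}(\R^d)$. By flabbiness, $\bv(F)$ agrees near $\overline\Theta$ with some $g\in\cA'(\R^d)$. By \eqref{decay}, we may assume that $F=P[g]$.

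We use the notation of Theorem \ref{localization}. Choose $\chi\in\cD(\R^d)$ equal to $1$ on the set $(\Theta\cup\supp_{\cA'}g)+B_{2\delta}$, and put $Y=(\supp\chi+\overline{B_\delta})\setminus\Theta_0$. The continuous functions
$$
G_\eps=\chi F(\,\cdot\,,y_\eps)-F_\eps=\sum_pe^{-\eps p}(\chi-\zeta_p)a_p
$$
are supported in $Y$. We claim that they satisfy the Cauchy condition for $s_{H,Y}$ as $\eps\to0^+$, provided that $\tau(L)>\max\{R,2H/\gamma\}$. It suffices to show that $\sum_ps_{H,Y}((\chi-\zeta_p)a_p)<\infty$. For $p\ge1$ put $m=2\lceil bp\rceil$, with $b>0$ small, and write
$$
\chi-\zeta_p=(\chi-\chi*u_m)+(\chi-\zeta_p)*u_m+(\zeta_p*u_m-\zeta_p).
$$
All three terms are uniformly bounded and supported in $Y$. The first one vanishes on a fixed neighborhood of $\supp_{\cA'}g$, so its contribution is summable by \eqref{decay}. The contribution of the third one is summable by Theorem \ref{localization}$(ii)$ and \eqref{tau}. By \eqref{parts} and \eqref{ehrenpreis}, for large $p$ the second one contributes at most
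$$
C\Big(\frac{er\sqrt d\,(c_0/\delta+H)m}{p}\Big)^m\sup_Y|a_{p-m}|.
$$
For $b$ small enough the power is at most $e^{-2bp}$, while the supremum is $O(e^{bp})$ by \eqref{abel}. This proves the claim.

In the Beurling case we fix $L$ with $N_L(F)<\infty$ and put $f=\lim_{\eps\to0^+}2F_\eps\in\cE'^{(\fM)}(\R^d)$. By \eqref{bv}, $g-f=\lim_{\eps\to0^+}2G_\eps$ on polynomials. The claim holds for every $H$, so $g-f\in\cA'(Y)$.

In the Roumieu case we may assume that $\tau(L^{(k)})>\max\{R,2k/\gamma\}$. Let $F^k_\eps$ and $G^k_\eps$ be the functions belonging to $L^{(k)}$. Choose $\eps_k$ decreasing to $0$ such that, for $\eps\le\eps_k$, the difference $F^k_\eps-F^k_{\eps_k}$ has norm at most $2^{-k}$ in the dual of $\cB^{\gamma\cdot L^{(k)}}(\Theta)$ and $s_{k,Y}(G^k_\eps-G^k_{\eps_k})\le2^{-k}$. Then
$$
f=2F^1_{\eps_1}+2\sum_{k\ge1}(F^k_{\eps_{k+1}}-F^k_{\eps_k})
$$
converges in the dual of every $\cB^L(\Theta)$, $L\in\fL$, so $f\in\cE'^{\{\fM\}}(\R^d)$. The same series with $G$ in place of $F$ converges in $\cA'(Y)$. Since $F^k_\eps+G^k_\eps=\chi F(\,\cdot\,,y_\eps)$ for all $k$, the sum of the two series telescopes to $g$. Thus again $g-f\in\cA'(Y)$.

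In both cases $g=f$ on $\Theta_0$, because $Y$ does not meet $\Theta_0$.
\end{proof}

\end{document}
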